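\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,pifont,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{Claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{nonexample}[equation]{Nonexample}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\wt}{\widetilde}
\newcommand{\done}{\hfill\ding{52}\medskip}
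\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{The cohomology ring of a toric origami manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toric origami manifolds are classified by origami templates. Holm and Pires proved that their cohomology lies in even degrees when the template is acyclic and the fold is co\"orientable. We compute the integral cohomology ring of every compact toric origami manifold, with no hypothesis on the template, the fold or orientability. The cohomology groups are those of a three-term complex built from the symplectic cut pieces, and this complex also gives the products once $2$ is inverted. Over $\Z$ the products are given by explicit Clifford relations, which cannot be omitted. We deduce a formula for the Betti numbers, determine exactly when the odd cohomology vanishes, and show that arbitrary torsion occurs.
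\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cohomology ring of a toric symplectic manifold can be read off from its moment polytope. Toric origami manifolds, whose $2$-form degenerates along a hypersurface called the fold, have a similar classification \cite{CGP}. The polytope is replaced by a template: a graph whose vertices carry Delzant polytopes and whose edges glue them along facets. One would like to read off the cohomology ring from the template. Holm and Pires did this for acyclic templates with co\"orientable fold, where the cohomology lies in even degrees \cite{HP1}. Later work treats orientable manifolds whose orbit space has acyclic proper faces \cite{AMPZ,Ay}, and dimension four, together with some Betti numbers in higher dimensions \cite{HP2,Pe}. As far as we know, even the Betti numbers have remained unknown in general.

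In this paper we solve the problem for all compact toric origami manifolds $M$. We write down a differential graded algebra whose cohomology ring is $H^*(M;R)$, for every coefficient ring $R$ (Theorem~\ref{thm:ring}). We then reduce it to a complex of Gysin and restriction maps
\[
\bigoplus_{\text{edges}}H^{2k-2}(B_e)\longrightarrow\bigoplus_{\text{vertices}}H^{2k}(X_v)\longrightarrow\bigoplus_{\text{non-loop edges}}H^{2k}(B_e),
\]
where $X_v$ and $B_e$ are the toric manifolds of the polytopes and of the fold facets. This complex computes the groups over any $R$, and the ring when $2$ is invertible (Theorem~\ref{thm:three}). The last condition is needed (Nonexample~\ref{non:twist}). It follows that the odd integral cohomology vanishes exactly when the template graph is a tree with at most one loop attached (Corollary~\ref{cor:even}). For orientable $M$ we express all the integral cohomology groups through $h$-vectors and the cycles in the faces of the orbit space (Theorem~\ref{thm:betti}). These groups can have arbitrary torsion, and their ranks are not determined by the combinatorial type of the template (Theorem~\ref{thm:universal} and Example~\ref{eg:torsion}).

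Section~\ref{sec:origami} recalls templates and gives a topological model for $M$. The ring is computed in Sections~\ref{sec:ring} and~\ref{sec:three}, and Section~\ref{sec:betti} treats Betti numbers and torsion. Section~\ref{sec:equiv} contains a short account of the equivariant cohomology. In Section~\ref{sec:lit} we compare our results and methods with earlier ones, in particular with Franz's work on toric varieties.

\section{Origami manifolds}\label{sec:origami}

\subsection{Templates}
We follow \cite{CGP} and \cite[\S2]{HP1}. A closed $2$-form $\omega$ on a $2n$-manifold is an {\bf origami form} if $\omega^n$ vanishes transversally along a hypersurface $Z$, the {\bf fold}, and the kernel of $\omega|_Z$ is the vertical line field of an oriented circle bundle. A {\bf toric origami manifold} $M$ is a compact connected manifold with such a form and an effective Hamiltonian action of $\T=\R^n/\Z^n$.

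\begin{definition}
An {\bf origami template} is a finite connected graph $G=(V,E)$, possibly with loops and multiple edges, with a Delzant polytope $\Delta_v\subset\R^n$ for each vertex $v$ and a {\bf fold facet} $F_e$ for each edge $e$. The set $F_e$ is a facet of the polytopes at both ends of $e$, and these polytopes coincide near $F_e$. Distinct edges at one vertex have disjoint fold facets.
\end{definition}

By \cite[Theorem 3.13]{CGP}, moment data give a bijection between toric origami manifolds and templates, up to the natural equivalences. Write $E=E_0\sqcup L$, where $L$ is the set of loops, and put $G_0=(V,E_0)$. The loops correspond to the non-co\"orientable components of the fold. The manifold is orientable exactly when $L=\emptyset$ and $G$ is bipartite.

We name the ends of each edge $e_-$ and $e_+$, so that $e_-=e_+$ for a loop. Let $\eta_e$ be the primitive inward normal of $F_e$. Let $X_v$ and $B_e$ be the toric symplectic manifolds of $\Delta_v$ and $F_e$, and let $i^\pm:B_e\to X_{e_\pm}$ be the inclusions. The $X_v$ are the {\bf symplectic cut pieces} of $M$.

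\subsection{A topological model}
Let $\cN\subset\Z^n$ be the set of primitive inward normals of the non-fold facets of all the $\Delta_v$. For $v\in V$, let $\Sigma_v$ consist of the subsets $\sigma\subset\cN$ such that $\Delta_v$ has non-fold facets with these normals, and these facets have a common point. For $e\in E$, let $\Sigma_e$ consist of the $\sigma$ for which such a point exists in $F_e$. This does not depend on which end of $e$ we use. These are simplicial complexes, containing $\emptyset$.

Let $Q$ be obtained from $\bigsqcup\Delta_v$ by identifying the two copies of $F_e$ for each $e\in E_0$. The open faces of the polytopes divide $Q$ into cells, indexed by
\[
\cP=\{(c,\sigma)\mid c\in V\sqcup E,\ \sigma\in\Sigma_c\}.
\]
We set $(c',\sigma')\le(c,\sigma)$ if $\sigma'\subset\sigma$ and $c'$ is $c$ or an end of $c$. This is reverse inclusion of closed cells. For $p=(c,\sigma)$, let $\T_p\subset\T$ be generated by the circles $\exp(\R\lambda)$ for $\lambda\in\sigma$, together with $\exp(\eta_c/2)$ if $c$ is a loop. Then $\T_{p'}\subset\T_p$ for $p'\le p$.

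\begin{lemma}\label{le:model}
The manifold $M$ is equivariantly homeomorphic to $(Q\times\T)/\!\sim$, where $(\mu,g)\sim(\mu,g')$ if $\mu$ lies in the open cell $p$ and $g^{-1}g'\in\T_p$.
\end{lemma}

\begin{proof}
By the classification, $M$ is the radial blow-up \cite[\S2.3]{CGP} of $\bigsqcup X_v$, and we may use any equivariant model involution compatible with the moment maps. The blow-up replaces each copy of $B_e$ by its normal circle bundle. It then glues these boundary components by the model involution followed by the antipodal map of the fibers.

Write $X_v$ as the usual quotient of $\Delta_v\times\T$. The first step undoes the collapse of $\exp(\R\eta_e)$ over $F_e$, and the antipodal map is the action of $\exp(\eta_e/2)$. For a loop the model involution is the identity, so the gluing divides by this element. For $e\in E_0$ we take the involution $[\mu,g]\mapsto[\mu,g\exp(\eta_e/2)]$ between the neighborhoods of the two copies of $B_e$. The gluing is then the identity in the coordinates $(\mu,g)$.
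\end{proof}

Let $U_p\subset M$ be the open set lying over the union of the open cells $p'\le p$. The map $U_p\to\T/\T_p$, $[\mu,g]\mapsto g\T_p$, is a homotopy equivalence: move $\mu$ along a straight line to a fixed point of the open cell $p$. The point stays in its own open cell until the last moment, so this homotopy is well defined on $U_p$.

For $p=(c,\sigma)$, let $\wt U_p\to U_p$ be the pull-back of the universal covering $\R^n/\R\sigma\to\T/\T_p$. The space $\wt U_p$ is contractible, and we call its deck group $\pi_p$. For $p'\le p$, the linear projections give maps $\wt U_{p'}\to\wt U_p$ and $\pi_{p'}\to\pi_p$. They cover the inclusions and are compatible with composition. The involution
\[
\iota:M\to M,\qquad [\mu,g]\mapsto[\mu,g^{-1}],
\]
lifts compatibly to all the $\wt U_p$, and inverts each $\pi_p$.

We will need presentations of these groups. Put $I=\{1,\dots,n\}\sqcup L$, with any total order, and $J=\cN\sqcup L$. Let $(\epsilon_a)$ be the standard basis of $\Z^I\supset\Z^n$, and define $r^j\in\Z^I$ for $j\in J$ by
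\[
r^\lambda=\lambda\quad(\lambda\in\cN),\qquad r^\ell=\eta_\ell+2\epsilon_\ell\quad(\ell\in L).
\]
For $p=(c,\sigma)$ let $I_p=\{1,\dots,n\}$ and $J_p=\sigma$, with $c$ added to both sets if it is a loop. By the Delzant condition, the $r^j$ with $j\in J_p$ are linearly independent, and
\begin{equation}\label{eq:pi}
\pi_p=\Z^{I_p}\big/\langle r^j\mid j\in J_p\rangle ,
\end{equation}
where $\epsilon_\ell$ represents $-\eta_\ell/2$.

\section{The integral cohomology ring}\label{sec:ring}

Let $\Cl$ be the graded ring generated by central elements $x_j$ $(j\in J)$ of degree $2$ and elements $u_a$ $(a\in I)$ of degree $1$, subject to
\begin{equation}\label{eq:cliff}
u_a^2=-\sum_{j}\binom{r^j_a}{2}x_j,\qquad u_au_b+u_bu_a=-\sum_j r^j_ar^j_b\,x_j\quad(a\ne b).
\end{equation}
Its differential is the derivation with $dx_j=0$ and $du_a=\sum_jr^j_ax_j$. A {\bf monomial} is an element $x^\alpha u_{a_1}\cdots u_{a_k}$ with $a_1<\dots<a_k$, and its {\bf weight} is $|\alpha|+k$.

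We first identify $\Cl$ as the dual of a coalgebra. Put $q^j_{ab}=r^j_ar^j_b$ for $a>b$, $q^j_{aa}=\binom{r^j_a}{2}$, and $q^j_{ab}=0$ for $a<b$. Let $\cT=\Lambda(\xi_a\mid a\in I)\otimes\Gamma(y_j\mid j\in J)$. Here $\xi_a$ has degree $1$, $y_j$ has degree $2$, and $\Gamma$ is spanned by the divided powers $y^{(\alpha)}=\prod y_j^{\alpha_j}/\alpha_j!$. Define a derivation $\partial$ and a ring homomorphism $\delta:\cT\to\cT\otimes\cT$ by
\begin{equation}\label{eq:coalg}
\begin{aligned}
\partial\xi_a&=0,&\delta\xi_a&=\xi_a\otimes1+1\otimes\xi_a,\\
\partial y_j&=\textstyle\sum_ar^j_a\xi_a,&\delta y_j&=y_j\otimes1+1\otimes y_j-\textstyle\sum_{a,b}q^j_{ab}\,\xi_a\otimes\xi_b .
\end{aligned}
\end{equation}
The terms $\xi_a\otimes\xi_b$ commute and square to zero, so $\delta(y_j)^k/k!$ is integral and $\delta$ is well defined. Checking on generators shows that $\delta$ is a coassociative chain map. We dualize without signs: $df=f\circ\partial$ and $(fg)(m)=\sum f(m')g(m'')$, where $\delta m=\sum m'\otimes m''$.

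\begin{lemma}\label{le:dual}
The graded dual of $\cT$ is $\Cl$, and the monomials are the basis dual to the elements $\xi_{a_1}\cdots\xi_{a_k}y^{(\alpha)}$.
\end{lemma}

\begin{proof}
Let $x_j$ and $u_a$ be the dual basis elements of $y_j$ and $\xi_a$. Both $(1\otimes x_j)\delta$ and $(x_j\otimes1)\delta$ are the derivation of $\cT$ that sends $y_j$ to $1$ and the other generators to $0$. So $x_j$ is central, and multiplying a dual basis element by $x_j$ raises $\alpha_j$ by one.

Every term in an iterated coproduct of $y_j$ contains either $y_j$, or a $\xi_a$ to the left of a $\xi_b$ with $a\ge b$. Hence, for $a_1<\dots<a_k$, the tensor $\xi_{a_1}\otimes\dots\otimes\xi_{a_k}$ occurs in the iterated coproduct of just one basis element, namely $\xi_{a_1}\cdots\xi_{a_k}$, and with coefficient $1$. This shows that the monomials are the dual basis.

Evaluating $u_au_b$ and $du_a$ in degree $2$ gives \eqref{eq:cliff} and the formula for $du_a$. The relations reduce every word to a combination of monomials, so they form a presentation.
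\end{proof}

For a monomial $m$, let $\sigma(m)$ be the set of $\lambda\in\cN$ for which $x_\lambda$ occurs in $m$. Let $L(m)$ be the set of loops $\ell$ for which $x_\ell$ or $u_\ell$ occurs. We call $m$ {\bf admissible} for $c\in V\sqcup E_0$ if either
\begin{itemize}
\item $L(m)=\emptyset$ and $\sigma(m)\in\Sigma_c$; or
\item $c$ is a vertex, $L(m)=\{\ell\}$ for a loop $\ell$ at $c$, and $\sigma(m)\in\Sigma_\ell$.
\end{itemize}
By \eqref{eq:coalg}, the corresponding basis elements of $\cT$ span a differential subcoalgebra. So the monomials that are not admissible span a differential ideal of $\Cl$. Let $\cK_c$ be the quotient. For $e\in E_0$ there are projections $\cK_{e_\pm}\to\cK_e$. Given $f=(f_v)\in\bigoplus_v\cK_v$ and an edge $e$, we write $f_\pm$ for the image of $f_{e_\pm}$ in $\cK_e$.

\begin{definition}
The {\bf template algebra} is
\[
\cK=\bigoplus_{v\in V}\cK_v\ \oplus\ \bigoplus_{e\in E_0}z_e\cK_e ,
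\]
where $z_e$ has degree $1$ and weight $0$. The product is componentwise on the first summand and zero on the second, and
\begin{gather*}
f\cdot z_eg=(-1)^{\deg f}z_ef_-g,\qquad z_eg\cdot f=z_egf_+,\\
df=(df_v)_v+\sum_{e\in E_0}z_e(f_+-f_-),\qquad d(z_eg)=-z_e\,dg .
\end{gather*}
\end{definition}

This algebra has finite rank in each degree. Its differential preserves weight, so its cohomology is graded by weight. The product of elements of weights $k$ and $l$ is a sum of terms of weight at most $k+l$.

\begin{theorem}\label{thm:ring}
Let $M$ be a toric origami manifold and $R$ a commutative ring. There is an isomorphism of graded $R$-algebras
\[
H^*(M;R)\cong H^*(\cK\otimes R),
\]
natural in $R$. Under it, $\iota^*$ sends a class of weight $k$ to $(-1)^k$ times itself plus classes of lower weight.
\end{theorem}

\begin{proof}
We construct a small free resolution for each $\pi_p$, with an explicit diagonal, and compare it with the singular chains of $\wt U_p$.

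Write $t_a$ for $\epsilon_a$ as an element of a group ring, and $t^r=\prod t_a^{r_a}$. For $j\in J$ and $r=r^j$, put
\[
D_a=\Big(\prod_{b<a}t_b^{r_b}\Big)\frac{t_a^{r_a}-1}{t_a-1},\qquad\zeta_j=\sum_aD_a\xi_a .
\]
Then $\sum_aD_a(t_a-1)=t^r-1$. Define the differential graded algebra
\[
\wt\cT_p=\Z[\pi_p]\otimes\Lambda(\xi_a\mid a\in I_p)\otimes\Gamma(y_j\mid j\in J_p),\qquad\partial\xi_a=t_a-1,\quad\partial y_j=\zeta_j .
\]
For $p'\le p$ there is an evident map $\wt\cT_{p'}\to\wt\cT_p$.

\begin{Claim}\label{cl:tate}
The complex $\wt\cT_p$ is a free resolution of $\Z$ over $\Z[\pi_p]$.
\end{Claim}

\noindent{\bf Proof of Claim~\ref{cl:tate}.}
We use Tate's theorem \cite[Theorem 4]{Ta}. Let $(s_a)$ and $(f_j)$ be regular sequences in a Noetherian ring $S$, with $f_j=\sum c_{ja}s_a$. The theorem says that $S/(f)\otimes\Lambda(\xi_a)\otimes\Gamma(y_j)$, with $\partial\xi_a=s_a$ and $\partial y_j=\sum c_{ja}\xi_a$, is a free resolution of $S/(s)$ over $S/(f)$.

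Take $S=\Z[\Z^{I_p}]$, $s_a=t_a-1$ and $f_j=t^{r^j}-1$. Both sequences are regular, because $t^r-1$ is not a zero divisor in the group ring of an abelian group in which $r$ has infinite order. By \eqref{eq:pi}, $S/(f)=\Z[\pi_p]$.
\done

\begin{Claim}\label{cl:diag}
There are homomorphisms of differential graded algebras
\[
\delta:\wt\cT_p\to\wt\cT_p\otimes_\Z\wt\cT_p,\qquad\iota:\wt\cT_p\to\wt\cT_p,
\]
natural in $p$, with $\delta t_a=t_a\otimes t_a$ and $\iota t_a=t_a^{-1}$. When all the $t_a$ are set equal to $1$, the maps $\partial$ and $\delta$ become those of \eqref{eq:coalg}, while $\iota\xi_a=-\xi_a$ and $\iota y_j+y_j$ is quadratic in the $\xi_a$.
\end{Claim}

\noindent{\bf Proof of Claim~\ref{cl:diag}.}
Put $\delta\xi_a=\xi_a\otimes1+t_a\otimes\xi_a$ and $\iota\xi_a=-t_a^{-1}\xi_a$. These formulas commute with $\partial$.

Fix $j$, and write $r=r^j$, $\zeta=\zeta_j$ and $q_{ab}=q^j_{ab}$. Let $\cE$ be the Koszul complex on the $\xi_a$ over the Laurent polynomial ring in the $t_a$, where $a$ runs over $1,\dots,n$, and also over $j$ if $j$ is a loop. Both $\cE$ and $\cE\otimes\cE$ are exact in positive degrees. Since $\partial\zeta=t^r-1$, we may choose $h\in\cE\otimes\cE$ and $h'\in\cE$ of degree $2$ with
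\[
\partial h=\delta\zeta-\zeta\otimes1-t^r\otimes\zeta,\qquad\partial h'=\iota\zeta+t^{-r}\zeta .
\]
Whenever $j\in J_p$, the complex $\cE$ maps to $\wt\cT_p$ and $t^r$ maps to $1$. Thus
\[
\delta y_j=y_j\otimes1+1\otimes y_j+h,\qquad\iota y_j=-y_j+h'
\]
commute with $\partial$ and are natural in $p$. They extend to divided powers as in \eqref{eq:coalg}.

It remains to compute $h$ modulo the augmentation ideal $\mathfrak m$ of the coefficient ring of $\cE\otimes\cE$. Put $s_a=t_a-1$. We use unprimed letters for the first tensor factor and primed letters for the second. Modulo $\mathfrak m^2$ we have $D_a\equiv r_a+\sum_bq_{ab}s_b$, and so
\begin{align*}
\delta\zeta&\equiv\textstyle\sum r_a(\xi_a+\xi_a')+\sum r_as_a\xi'_a+\sum q_{ab}(s_b+s'_b)(\xi_a+\xi'_a),\\
\zeta\otimes1&\equiv\textstyle\sum r_a\xi_a+\sum q_{ab}s_b\xi_a,\\
t^r\otimes\zeta&\equiv\textstyle\sum r_a\xi'_a+\sum r_ar_bs_b\xi'_a+\sum q_{ab}s'_b\xi'_a .
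\end{align*}
Now $q_{ab}+q_{ba}$ equals $r_ar_b$ for $a\neq b$, and $r_a^2-r_a$ for $a=b$. Subtracting gives
\[
\partial h\equiv\sum q_{ab}(s'_b\xi_a-s_a\xi'_b)=\partial\Big(-\sum q_{ab}\,\xi_a\xi'_b\Big).
\]
The group $\mathfrak m/\mathfrak m^2$ is free on the $s_a$ and $s'_a$. Therefore $\partial$ is injective as a map from degree $2$ elements modulo $\mathfrak m$ to degree $1$ elements modulo $\mathfrak m^2$. Hence $h\equiv-\sum q_{ab}\,\xi_a\otimes\xi_b$ modulo $\mathfrak m$.
\done

We now bring in the graph. If $c$ is a vertex $v$ or a loop at $v$, let $C(c)$ be $\Z$ in degree $0$, with generator $[v]$. If $c=e\in E_0$, let $C(e)$ be the chain complex of an interval, with $\partial[e]=[e_+]-[e_-]$. These have the diagonals $[v]\mapsto[v]\otimes[v]$ and $[e]\mapsto[e_-]\otimes[e]+[e]\otimes[e_+]$. For $p=(c,\sigma)$ put
\[
\wt C_p=C(c)\otimes\wt\cT_p .
\]
This is again a free resolution of $\Z$ over $\Z[\pi_p]$. It has the tensor product diagonal $\delta$, and $\iota$ acts on its second factor.

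Each basis element $m=[c']\otimes\xi_{a_1}\cdots\xi_{a_k}y^{(\alpha)}$ has a {\bf carrier} $p(m)\in\cP$, such that $m$ is a basis element of $\wt C_p$ exactly when $p\ge p(m)$. The second entry of $p(m)$ is $\{\lambda\in\cN\mid\alpha_\lambda>0\}$. The first entry is the loop that occurs in $m$, if there is one, and is $c'$ otherwise.

The complexes $C_p=\Z\otimes_{\Z[\pi_p]}\wt C_p$ are thus subcomplexes of a single differential coalgebra $C$, which is free on all these basis elements. By Lemma~\ref{le:dual} and Claim~\ref{cl:diag}, the graded dual of $C$ is $\cK$. Write $S_*$ for singular chains and $AW$ for the Alexander--Whitney diagonal.

\begin{Claim}\label{cl:compare}
There is a quasi-isomorphism $\varphi:C\to S_*(M)$ with chain homotopies $AW\circ\varphi\simeq(\varphi\otimes\varphi)\circ\delta$ and $\iota_*\circ\varphi\simeq\varphi\circ\iota$.
\end{Claim}

\noindent{\bf Proof of Claim~\ref{cl:compare}.}
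We use acyclic models. Suppose we are given resolutions $Y_p$ of $\Z$ by $\Z[\pi_p]$-modules, with compatible equivariant maps $Y_{p'}\to Y_p$ over $\Z$ for $p'\le p$. Then there are equivariant chain maps $\wt C_p\to Y_p$ over $\Z$ that are natural in $p$. Any two such families are joined by a natural equivariant homotopy. Indeed, we define the map or homotopy on each basis element $m$ by induction on degree. We solve the required equation in the acyclic complex $Y_{p(m)}$, and carry the solution to $Y_p$ for $p\ge p(m)$.

Taking $Y_p=S_*(\wt U_p)$ gives maps $\wt\varphi_p$. Taking $Y_p=S_*(\wt U_p)\otimes S_*(\wt U_p)$, with the diagonal action, gives the first homotopy. Taking $Y_p=S_*(\wt U_p)$, with the action inverted, gives the second. All of these descend to $C_p$ and $S_*(U_p)$, and by naturality they assemble to maps defined on $C$.

Each $\wt\varphi_p$ is a map between free resolutions of $\Z$, so $C_p\to S_*(U_p)$ is a quasi-isomorphism. For a downward closed set $\cP'\subset\cP$, put $C_{\cP'}=\sum_{p\in\cP'}C_p$ and $U_{\cP'}=\bigcup_{p\in\cP'}U_p$. Both constructions preserve unions and intersections. A non-empty $\cP'$ either has a greatest element or is the union of two smaller downward closed sets. Induction on $|\cP'|$, with the Mayer--Vietoris sequence and the Five Lemma, shows that $C_{\cP'}\to S_*(U_{\cP'})$ is a quasi-isomorphism. Now take $\cP'=\cP$.
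\done

Both complexes are free and bounded below, so $\varphi$ is a chain homotopy equivalence. Applying $\Hom(-,R)$ gives the ring isomorphism. By Claim~\ref{cl:diag}, $\iota$ sends a basis element of $C$ of weight $k$ to $(-1)^k$ times itself plus terms of higher weight. The transpose of this statement is the last assertion of the theorem.
\end{proof}

\section{Cohomology from the symplectic cut pieces}\label{sec:three}

For $a=(a_v)\in\bigoplus_vH^*(X_v)$ and an edge $e$, let $a_\pm\in H^*(B_e)$ be the restriction of $a_{e_\pm}$. Let $i^\pm_!$ be the Gysin maps for the symplectic orientations. With symbols $w_e$ and $z_e$ of degree $1$, define the complex
\begin{gather}\label{eq:three}
\cC:\quad\bigoplus_{e\in E}w_eH^*(B_e;\Z)\xrightarrow{\ \gamma\ }\bigoplus_{v\in V}H^*(X_v;\Z)\xrightarrow{\ \rho\ }\bigoplus_{e\in E_0}z_eH^*(B_e;\Z),\\
\gamma(w_eb)=i^-_!b+i^+_!b,\qquad\rho(a)=\sum_{e\in E_0}z_e(a_+-a_-).\notag
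\end{gather}
For a loop, $\gamma(w_\ell b)=2\,i_!b$. We give $\cC$ the product which is componentwise on the middle term and satisfies
\begin{equation}\label{eq:prod}
\begin{gathered}
a\cdot w_eb=w_eb\cdot a=w_ea_-b,\qquad a\cdot z_eb=z_ea_-b,\qquad z_eb\cdot a=z_eba_+,\\
w_eb\cdot z_eb'=-\,z_eb'\cdot w_eb=i^+_!(bb').
\end{gathered}
\end{equation}
All other products are zero. We do not need this product to be associative on cochains.

It is convenient to lift $\cC$ to face rings. Let $P_v$ be the face ring of $\Delta_v$, with generators $x_\lambda$ for the non-fold facets and $x_e$ for the fold facets. Writing $\Z[\Sigma]$ for a Stanley--Reisner ring, we have
\[
P_v=\Z[\Sigma_v]\oplus\bigoplus_{e\text{ at }v}x_eP_e,\qquad\text{where }P_e=\Z[\Sigma_e][x_e].
\]
For $1\le i\le n$ put $\theta_i=\sum_\lambda\lambda_ix_\lambda+\sum_e(\eta_e)_ix_e$. It is classical \cite{Da,DJ} that $P_v=H^*_\T(X_v;\Z)$, that the $\theta_i$ form a regular sequence in $P_v$, and that $P_v/(\theta)=H^*(X_v;\Z)$ is free abelian. The same holds for $P_e$ and $B_e$: in coordinates where $\eta_e$ is the last basis vector, $\theta_n$ eliminates $x_e$, and the other $\theta_i$ are the linear forms of $F_e$.

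Restriction to $B_e$ is induced by the projection $P_v\to P_e$, and $i_!$ by multiplication by $x_e:P_e\to P_v$. So \eqref{eq:three} and \eqref{eq:prod} make sense with $P_v$ and $P_e$ in place of the cohomology rings. Call the result $\cD$. Its maps and products are linear over $\Z[\theta_1,\dots,\theta_n]$, and $\cC=\cD/(\theta)$.

\begin{lemma}\label{le:leibniz}
In $\cD$, and hence in $\cC$, we have $\rho\gamma=0$, and the differential $d=\gamma+\rho$ satisfies the Leibniz rule.
\end{lemma}

\begin{proof}
The element $\gamma(w_eb)$ restricts to zero on every edge other than $e$, since fold facets at one vertex are disjoint. On $e$, its restrictions from the two ends are equal: they are $x_eb$ if $e\in E_0$, and $2x_eb$ if $e$ is a loop. This gives $\rho\gamma=0$, the Leibniz rule for two factors that belong to different edges, and the rule for $w_eb\cdot w_eb'$.

The rule for $a\cdot a'$ is the identity $a_+a'_+-a_-a'_-=(a_+-a_-)a'_+ +a_-(a'_+-a'_-)$. For $a\cdot w_eb$ and for $w_eb\cdot a$, it is
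\[
i_!^-(a_-b)+i^+_!(a_-b)=i^-_!(a_-b)+i^+_!(a_+b)-i^+_!\big((a_+-a_-)b\big).
\]
For $w_eb\cdot z_eb'$ both sides equal $z_ex_ebb'$, and for $z_eb'\cdot w_eb$ both equal its negative. In the remaining cases every term is zero.
\end{proof}

Fix a commutative ring $R$. The cohomology of $\cC\otimes R$ is the sum of
\[
A=\ker\rho/\im\gamma,\qquad W=\coker\rho,\qquad K=\ker\gamma .
\]
Here $A$ is a ring lying in even degrees, while $W$ and $K$ are $A$-modules lying in odd degrees. In $H^*(\cC\otimes R)$ we have $W\cdot W=K\cdot K=0$, and the pairing $K\times W\to A$ is given by the last formula of \eqref{eq:prod}.

\begin{theorem}\label{thm:three}
Let $M$ be a toric origami manifold. There are isomorphisms
\[
H^{2k}(M;R)\cong A^{2k},\qquad H^{2k+1}(M;R)\cong W^{2k+1}\oplus K^{2k+1},
\]
natural in $R$. The cup product agrees with \eqref{eq:prod} on $A\times A$, $A\times W$, $W\times W$ and $K\times W$, and agrees with it modulo $W$ on $A\times K$. If $2$ is invertible in $R$, then $H^*(M;R)\cong H^*(\cC\otimes R)$ as graded $R$-algebras.
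\end{theorem}

\begin{proof}
Let $\cK^{\mathrm{gr}}$ be the complex $\cK$ with only the top weight part of the product retained. This amounts to replacing the right-hand sides of \eqref{eq:cliff} by zero. We compare it with $\cC$ through the Koszul complex $\cD\otimes\Lambda$, where $\Lambda=\Lambda(u_1,\dots,u_n)$ and $du_i=\theta_i$.

Setting the $u_i$ and $\theta_i$ equal to zero gives a multiplicative chain map $\cD\otimes\Lambda\to\cC$. It is a quasi-isomorphism, because $(\theta_i)$ is a regular sequence on each of the three terms of $\cD$.

\begin{Claim}\label{cl:reduce}
Sending $w_\ell$ to $u_\ell$ for $\ell\in L$, and $w_e$ and $x_e$ to zero for $e\in E_0$, defines a multiplicative quasi-isomorphism $\cD\otimes\Lambda\to\cK^{\mathrm{gr}}$.
\end{Claim}

\noindent{\bf Proof of Claim~\ref{cl:reduce}.}
Let $\cD'\subset\cD$ be the sum, over $e\in E_0$, of the subcomplexes
\[
w_eP_e\longrightarrow x_eP_e\oplus x_eP_e\longrightarrow z_ex_eP_e ,
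\]
whose middle summands lie in $P_{e_-}$ and $P_{e_+}$. The first map is a diagonal and the second is a difference, so $\cD'$ is acyclic. By \eqref{eq:prod}, it is an ideal. Filtering by exterior degree shows that $\cD'\otimes\Lambda$ is acyclic too.

The quotient $\cD/\cD'$ is
\[
\bigoplus_{v}\Big(\Z[\Sigma_v]\oplus\bigoplus_{\ell\text{ at }v}(x_\ell P_\ell\oplus w_\ell P_\ell)\Big)\oplus\bigoplus_{e\in E_0}z_e\Z[\Sigma_e].
\]
After renaming $w_\ell$ as $u_\ell$, this is the span of the admissible monomials that do not involve $u_1,\dots,u_n$. The differentials agree, since in $\cK$ we have $du_\ell=2x_\ell$ and $du_i$ is the image of $\theta_i$. The products agree by \eqref{eq:prod}. Hence $(\cD/\cD')\otimes\Lambda=\cK^{\mathrm{gr}}$.
\done

All these complexes are free and bounded below, so the two maps remain quasi-isomorphisms after tensoring with $R$. With Theorem~\ref{thm:ring}, this gives the additive statement.

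Give each $w_e$ weight $1$, so that both maps preserve weight. Then $A^{2k}$ and $W^{2k+1}$ have weight $k$, and $K^{2k+1}$ has weight $k+1$. The cup product of classes of weights $k$ and $l$ is their product \eqref{eq:prod} plus classes of weight less than $k+l$. For the four types of product listed first, there are no such classes in the relevant degree. For $A\times K$, they lie in $W$.

Finally, suppose that $2$ is invertible. By Theorem~\ref{thm:ring}, the ring involution $\iota^*$ acts by $(-1)^k$ on $A^{2k}$ and on $W^{2k+1}$, and by $(-1)^{k+1}$ on $H^{2k+1}/W^{2k+1}$. Replace the complement $K^{2k+1}$ by the $(-1)^{k+1}$-eigenspace in $H^{2k+1}$. The products with $W$ do not change, since $W\cdot W=0$. Comparing eigenvalues now shows that $A\cdot K\subset K$. The product of classes in $K^{2k+1}$ and $K^{2l+1}$ has eigenvalue $(-1)^{k+l}$ and lies in $A^{2(k+l+1)}$, so it is zero.
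\end{proof}

As a first application, we obtain the sharp form of the theorem of \cite[\S3]{HP1}.

\begin{corollary}\label{cor:even}
The cohomology $H^*(M;\Z)$ lies in even degrees if and only if $G_0$ is a tree and $G$ has at most one loop.
\end{corollary}

\begin{proof}
We have $W^1=H^1(G_0;\Z)$, and $K^{2n-1}$ is the kernel of a map $\Z^E\to\Z^V$. If both vanish, then $G_0$ is a tree and $|E|\le|V|$, so $|L|\le1$.

Conversely, root the tree at the vertex with the loop, or anywhere if there is no loop. Each restriction $H^*(X_v)\to H^*(B_e)$ is onto, so each $i_!$ is injective by Poincar\'e duality. Choosing the $a_v$ outward from the root shows that $\rho$ is onto. If $\gamma(\sum w_eb_e)=0$, then working inward from the leaves gives $b_e=0$ for $e\in E_0$. Then $2\,i_!b_\ell=0$, and so $b_\ell=0$.
\end{proof}

\begin{example}
A standard simplex with one loop is a template for $\mathbb{RP}^{2n}$. Here $X_v=\CP^n$, with hyperplane class $h$, and $\gamma$ is injective with image $(2h)$. We recover the ring $\Z[h]/(2h,h^{n+1})$.
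\end{example}

The next example shows that the last statement of Theorem~\ref{thm:three} is false for $R=\Z$.

\begin{nonexample}\label{non:twist}
Let $\eta_1=(0,0,1)$ and $\eta_2=(1,1,-2)$. Take the fan over the faces of the bipyramid with equator $\pm\epsilon_1,\pm\epsilon_2$ and apexes $\eta_1,\eta_2$. Subdivide its four cones of index $2$ at the lattice points $(\pm\epsilon_1\pm\epsilon_2+\eta_2)/2$. The result is smooth and projective, so it is the normal fan of a Delzant polytope. The facets with normals $\eta_1$ and $\eta_2$ are disjoint. Let $M$ be the $6$-manifold whose template has this one polytope and two loops, numbered $1$ and $2$, on these facets. Then $W=0$, so all products of odd classes in $H^*(\cC)$ vanish.

The fan of the surface $B_j$ contains the rays $\pm\epsilon_1$. Dividing by the line that they span gives a toric map $B_j\to\CP^1$, and we let $b_j\in H^2(B_j)$ be the class of its fiber. Define $b'_j$ in the same way from $\pm\epsilon_2$. The number $b_jb'_j$ is the degree of $B_j\to\CP^1\times\CP^1$, which is $|\det(\epsilon_1,\epsilon_2,\eta_j)|=j$.

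The class $i_!b_j$ pairs to $1$ with $x_{\pm\epsilon_1}$, and to $0$ with every other $x_\lambda$ and with the generator of the other loop. The relations $\theta_i=0$ then force it to pair to $0$ with $x_j$ as well. Hence $i_!b_1=i_!b_2$, and likewise $i_!b'_1=i_!b'_2$. So
\[
\kappa=w_1b_1-w_2b_2\qquad\text{and}\qquad\kappa'=w_1b'_1-w_2b'_2
\]
are classes in $K^3=H^3(M;\Z)$.

Now reduce modulo $2$. For a loop $\ell$ and a polynomial $b\in P_\ell$, the element $w_\ell b$ becomes a cocycle of $\cD\otimes\Lambda$, and it maps to $u_\ell b\in\cK$. By \eqref{eq:cliff} we have $u_\ell^2=-x_\ell$, while the generators of different loops multiply to zero. Thus $\kappa\kappa'$ reduces to $i_!(b_1b'_1)+i_!(b_2b'_2)$, which is $1+2$ times the generator of $H^6(M;\Z/2)=\Z/2$. Therefore $\kappa\kappa'\ne0$, and the rings $H^*(M;\Z)$ and $H^*(\cC)$ are not isomorphic.
\end{nonexample}

\begin{remark}
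We do not know whether these two integral rings can differ when $M$ is orientable. In either case, Theorem~\ref{thm:ring} computes all the products.
\end{remark}

\section{Betti numbers and torsion}\label{sec:betti}

In this section $R=\Z$. For $\sigma\subset\cN$, let $G_\sigma\subset G_0$ be the subgraph formed by the vertices and edges $c$ with $\sigma\in\Sigma_c$. Its components are deformation retracts of the faces of the orbit space that have normals $\sigma$. We show that $W$ is generated by the first cohomology of these faces.

\begin{proposition}\label{prop:W}
The group $W^{2k+1}$ is the quotient of $\bigoplus_{|\sigma|=k}H^1(G_\sigma;\Z)$ by the relations
\[
\sum_{\lambda\in\cN\setminus\tau}\langle\chi,\lambda\rangle\,\alpha|_{G_{\tau\cup\{\lambda\}}}=0,
\]
where $|\tau|=k-1$, $\alpha\in H^1(G_\tau;\Z)$, and $\chi$ lies in the lattice $\tau^\perp$ of characters that vanish on $\tau$.
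\end{proposition}

\begin{proof}
For $e\in E_0$ we have $\rho(i^+_!b)=z_ex_eb$. So dividing by all the fold generators does not change the cokernel of $\rho$, and
\[
W=\coker\Big(\bigoplus_v\Z[\Sigma_v]/(\theta)\longrightarrow\bigoplus_{e\in E_0}z_e\Z[\Sigma_e]/(\theta)\Big).
\]
By \cite{FS}, the Chow group $CH^k$ of a smooth toric variety has a generator $x_\sigma=\prod_{\lambda\in\sigma}x_\lambda$ for each $k$-dimensional cone. Its relations are $\sum_\lambda\langle\chi,\lambda\rangle x_{\tau\cup\{\lambda\}}=0$, for $(k-1)$-dimensional cones $\tau$ and $\chi\in\tau^\perp$. In particular, this presents $H^{2k}(X_v)$.

The ideal generated by $x_\sigma$ in $H^*(X_v)$ is the Gysin image of the cohomology of a toric submanifold. It is therefore spanned by the $x_{\sigma'}$ with $\sigma'\supset\sigma$. Dividing by these ideals for the cones outside $\Sigma_c$, we find that the degree $2k$ part of $\Z[\Sigma_c]/(\theta)$ is the cokernel of
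\[
\bigoplus_{\tau\in\Sigma_c,\ |\tau|=k-1}\tau^\perp\longrightarrow\bigoplus_{\sigma\in\Sigma_c,\ |\sigma|=k}\Z .
\]
These presentations commute with restriction from a vertex to an edge. Taking cokernels along the graph first turns the two sums into $\bigoplus_\tau\tau^\perp\otimes H^1(G_\tau)$ and $\bigoplus_\sigma H^1(G_\sigma)$, which proves the proposition.
\end{proof}

Let $\beta_k$ be the rank of $W^{2k+1}$, and let $h_k$ denote the entries of the $h$-vector of a simple polytope.

\begin{theorem}\label{thm:betti}
Let $M$ be an orientable toric origami manifold of dimension $2n$. Then
\[
H^{2k+1}(M;\Z)\cong W^{2k+1}\oplus\Z^{\beta_{n-1-k}},\qquad H^{2k}(M;\Z)\cong\Z^{b_{2k}}\oplus\Tors W^{2n-2k+1},
\]
where
\[
b_{2k}=\sum_{v\in V}h_k(\Delta_v)-\sum_{e\in E}\big(h_k(F_e)+h_{k-1}(F_e)\big)+\beta_k+\beta_{n-k}.
\]
\end{theorem}

\begin{proof}
The graph is bipartite and has no loops, so we may take all the $e_-$ in one class of vertices and all the $e_+$ in the other. By Poincar\'e duality on $X_v$ and $B_e$, the map $\gamma$ is the transpose of $a\mapsto\sum z_e(a_++a_-)$. Changing signs on one class of vertices turns this map into $\rho$. Hence $K^{2k+1}\cong\Hom(W^{2(n-1-k)+1},\Z)$, which gives the odd groups.

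The weight $k$ part of $\cC$ has terms of ranks $\sum h_{k-1}(F_e)$, $\sum h_k(\Delta_v)$ and $\sum h_k(F_e)$. Its cohomology groups have ranks $\beta_{n-k}$, $b_{2k}$ and $\beta_k$. Equating the alternating sums gives $b_{2k}$. Finally, $\Tors H^{2k}(M)\cong\Tors H^{2n-2k+1}(M)$ by Poincar\'e duality on $M$.
\end{proof}

The groups $W^{2k+1}$ are as complicated as the Chow groups of open toric varieties.

\begin{theorem}\label{thm:universal}
Let $\Sigma'$ be a subfan of the normal fan $\Sigma$ of a Delzant polytope $\Delta\subset\R^{n-1}$, and let $Y$ be the toric variety of $\Sigma'$. There is an orientable toric origami $2n$-manifold, whose template graph is a cycle of length two, with $W^{2k+1}\cong CH^k(Y)$ for all $k$.
\end{theorem}

\begin{proof}
Start with $\Delta\times[0,1]$, and let $\eta$ be the normal of its bottom facet. For each minimal cone $\sigma$ of $\Sigma\setminus\Sigma'$ in turn, blow up the face with normals $\sigma\cup\{\eta\}$. This face still exists when its turn comes, because $\sigma$ contains no other minimal cone. The result is a Delzant polytope. The link of its top facet is $\Sigma$, and the cones of $\Sigma$ in the link of its bottom facet are exactly those of $\Sigma'$.

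Glue two copies of this polytope along the top and bottom facets. Then $G_\sigma$ is the whole cycle if $\sigma\in\Sigma'$, and is a forest otherwise. The presentation in Proposition~\ref{prop:W} becomes that of $CH^k(Y)$.
\end{proof}

\begin{example}\label{eg:torsion}
For $m\ge0$, let $\Sigma$ be the Hirzebruch fan with rays $(1,0)$, $(0,1)$, $(-1,m)$ and $(0,-1)$. Let $\Sigma'$ consist of the origin and the rays $(1,0)$ and $(-1,m)$. We obtain $6$-manifolds $M_m$ with $W^1=\Z$, $W^3=\Z/m\Z$ and $W^5=0$. Theorem~\ref{thm:betti} gives, in degrees $0$ to $6$,
\begin{align*}
H^*(M_0;\Z)&=\big(\Z,\ \Z,\ \Z^5,\ \Z^2,\ \Z^5,\ \Z,\ \Z\big),\\
H^*(M_m;\Z)&=\big(\Z,\ \Z,\ \Z^4,\ \Z/m\Z,\ \Z^4\oplus\Z/m\Z,\ \Z,\ \Z\big)\qquad(m\ge1).
\end{align*}
All these templates have the same combinatorial type: two copies of a cube with two opposite bottom edges cut off. So the combinatorial type does not determine the Betti numbers. Taking products of these fans, we see that every finitely generated abelian group is a direct summand of $H^3(M;\Z)$ for some orientable $M$ with a two-vertex template.
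\end{example}

\section{Equivariant cohomology}\label{sec:equiv}

When the fold is co\"orientable, the action is locally standard, and the equivariant cohomology ring is known \cite{Yu,XZ,We}. For completeness we record a description that allows loops. Let $\overline P_v$ be the quotient of $P_v$ by the elements $x_e$ $(e\in E_0)$ and $2x_\ell$ $(\ell\in L)$. Let
\[
\overline\rho:\bigoplus_{v\in V}\overline P_v\longrightarrow\bigoplus_{e\in E_0}z_e\Z[\Sigma_e]
\]
be the map induced by $\rho$.

\begin{proposition}
For every toric origami manifold, $H^*_\T(M;\Z)$ is the square-zero extension of the ring $\ker\overline\rho$ by the module $\coker\overline\rho$. Restriction to the fixed points is injective if and only if $G$ is a tree without loops.
\end{proposition}

\begin{proof}
Let $N_v$ be the complement of all the $B_e$ in $X_v$. The Gysin sequence gives $H^*_\T(N_v)=\Z[\Sigma_v]$. The component $Z_e$ of the fold is a circle bundle over $B_e$. Up to sign, its equivariant Euler class is $x_e$ if $e\in E_0$, and $2x_e$ if $e$ is a loop. So $H^*_\T(Z_e)$ is $P_e/(x_e)$ or $P_e/(2x_e)$, respectively.

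Let $M_v$ be the union of $N_v$ and the $Z_\ell$ for the loops at $v$. A punctured neighborhood of $Z_\ell$ has equivariant cohomology $P_\ell/(x_\ell)$, onto which $H^*_\T(Z_\ell)$ surjects. Mayer--Vietoris therefore gives $H^*_\T(M_v)=\overline P_v$. Now cover $M$ by the $M_v$ and tubular neighborhoods of the $Z_e$, $e\in E_0$. A second Mayer--Vietoris sequence identifies the even part of $H^*_\T(M)$ with $\ker\overline\rho$ and the odd part with $\coker\overline\rho$. The odd classes are Mayer--Vietoris coboundaries, so they multiply to zero.

A cycle in $G_0$ gives a non-zero class of degree $1$, and a loop gives the class $x_\ell$ of order $2$. Both vanish on the finite set $M^\T$. Injectivity for trees without loops is proved in \cite[\S4]{HP1}.
\end{proof}

\section{Comparison with the toric topology literature}\label{sec:lit}

The closest earlier result is that of Ayzenberg, Masuda, Park and Zeng \cite{AMPZ}. For orientable $M$ whose orbit space has acyclic proper faces, they found the Betti numbers, proved that there is no torsion, and determined most of the ring; see also \cite{Ay}. Under their hypothesis, Proposition~\ref{prop:W} gives $W^1=H^1(G;\Z)$ and $W^{2k+1}=0$ for $k\ge1$. Theorem~\ref{thm:betti} then recovers their additive results. Example~\ref{eg:torsion} shows how much changes without that hypothesis. For a tree without loops, the ring $A$ is a second description of the quotient of the face ring found by Masuda and Panov \cite{MP}.

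Up to sign conventions, the relations \eqref{eq:cliff} are the twisted product that Franz discovered for smooth toric varieties \cite{Fr}. He also showed that, in that setting, the twist can be removed when $2$ is invertible but not in general. His theorem applies to the open pieces $N_v$. To assemble them along a graph with cycles and loops, we needed a comparison of chain complexes that is natural in the cells of $Q$. We obtained it from Tate's resolution \cite{Ta}, whereas Franz uses homotopy Gerstenhaber formality. The algebra $\cK$ can be viewed as a twisted Koszul complex on a cochain version of Yu's topological face ring \cite{Yu}.

The complex \eqref{eq:three} has antecedents as well. For a single edge with distinct ends, $A$ is a connected sum of rings in the sense of \cite{AAM}, a construction that Matsumura and Moore related to symplectic cuts \cite{MM}. In general, \eqref{eq:three} has the shape of the first page of Steenbrink's weight spectral sequence for a degeneration without triple points \cite{St}. Separating weights by a power map of the torus, as we do with $\iota$, is a familiar device for toric varieties; see for instance \cite{To}.

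\end{document}
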